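\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cH}{{\mathcal H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\begin{document}
\title{A two-thirds law for real plane curves of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_{d,g}$ be the number of complex plane curves of degree $d$ and genus $g$ through $3d-1+g$ generic points. When the points are real and $g=0$, a theorem of Itenberg, Kharlamov and Shustin says that $N_{d,0}^{1-o(1)}$ of these curves are real. We show that this fails once the genus is comparable to the degree, and we find the exponent which replaces $1$ near the tropical limit.

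For $g\le d^{1+o(1)}$, the number of real curves through any real configuration close to a generic tropical limit is $N_{d,g}^{\theta+o(1)}$, where $\theta=\frac{3d+2g}{3d+3g}$. For vertically stretched configurations and for tropical Welschinger invariants, the same holds whenever $g=o(d^2)$. In particular the exponent is $2/3$ when $g/d\to\infty$. The main step is a bound, uniform in the configuration, on the number of tropical solutions counted without multiplicity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fulton asked in \cite{Ful} how many solutions of an enumerative problem can be real. Sometimes all of them can: this holds for conics tangent to five conics (\cite{RTV}) and for conics meeting linear spaces (\cite{BP}). For rational plane curves through points, Welschinger's invariants (\cite{Wel}) give a lower bound. Using Mikhalkin's Correspondence Theorem (\cite{Mik}), Itenberg, Kharlamov and Shustin proved that this bound is logarithmically equivalent to the number of complex solutions (\cite{IKS04}, see also \cite{BM}). Much less is known in positive genus. In this paper we compare the real and complex counts when the genus grows with the degree.

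Let us fix notations. Given $d\ge 3$ and $0\le g\le\binom{d-1}{2}$, we put
$$n=3d-1+g,\qquad m=d+g,\qquad \lambda=\frac{d^2}{m}.$$
The number $N_{d,g}$ of irreducible curves of degree $d$ and genus $g$ through a generic configuration $\cQ$ of $n$ points in $\CC P^2$ does not depend on $\cQ$. It is the characteristic number of the plane with no tangency condition, and it was computed in \cite{CH}. If $\cQ\subset\RR P^2$, we denote by $R_{d,g}(\cQ)$ the number of these curves which are real.

Correspondence Theorems compute $R_{d,g}(\cQ)$ for the \emph{subtropical} configurations, that is, those close to a generic tropical limit. Welschinger's signed count is not invariant in positive genus (\cite{IKS03}). However, it takes the same value $W_{d,g}$ on all subtropical configurations (\cite{IKS09}, \cite{IM}).

\begin{exa}
One has $N_{3,0}=12$ and $W_{3,0}=8$. For quartics the numbers are as follows (see \cite{IM}).
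$$\begin{array}{c|c|c|c|c}
g&0&1&2&3\\ \hline
N_{4,g}&620&225&27&1\\ \hline
W_{4,g}&240&93&15&1
\end{array}$$
\end{exa}

Our main result, Theorem \ref{main}, says that for $g\le d^{1+o(1)}$ and for \emph{every} subtropical configuration,
\begin{equation}\label{law}
R_{d,g}(\cQ)=N_{d,g}^{\frac{3d+2g}{3d+3g}+o(1)}.
\end{equation}
Thus no choice of a generic tropical configuration and of signs changes the exponent, and this exponent decreases from $1$ to $2/3$ as $g/d$ grows. We also prove (\ref{law}) for all $g=o(d^2)$ when $\cQ$ is vertically stretched. It follows that the theorem of \cite{IKS04} has no analogue when $g$ is at least proportional to $d$ and $g=o(d^2)$, whatever lower bound is used in place of Welschinger's (Corollary \ref{cor}).

The closest earlier result is due to Itenberg and Mikhalkin (\cite{IM}). They showed that for fixed $g$ and large $d$, every subtropical configuration lies on at least one non-real curve. Their proof uses the degree of the Block--G\"ottsche invariant. For fixed $g$, asymptotics of $N_{d,g}$ much finer than ours were predicted in \cite{DI} and are established in \cite{GTX}. Here we need estimates which are uniform in $g$.

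The difficulty in (\ref{law}) is the upper bound. The number of tropical curves counted without multiplicity is not an invariant, so it cannot be computed on a convenient configuration. We bound it by projecting the curves to a line and counting the resulting tropical covers. The idea of passing from plane curves to covers of a line is taken from the work of Bertrand, Brugall\'e and Mikhalkin on characteristic numbers (\cite{BBM}), where it is applied to the floors and shafts of a floor decomposition. We apply it to the whole curve, for an arbitrary generic configuration.

\vspace{1ex}
The paper is organized as follows. Section \ref{sec:trop} collects the results from tropical geometry that we use, and Section \ref{sec:results} contains our statements. The uniform bound on the number of tropical curves is proved in Section \ref{sec:covers}. In Section \ref{sec:floor} we estimate $N_{d,g}$ and $W_{d,g}$ by means of floor diagrams.

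\vspace{1ex}
Two questions are left open. First, our upper bound for arbitrary subtropical configurations matches the lower bound only for $g\le d^{1+o(1)}$. We expect (\ref{law}) to hold for all of them whenever $g=o(d^2)$. Second, we prove nothing about configurations far from the tropical limit, so Fulton's question for $N_{d,g}$ is not settled here. Our result suggests asking whether $R_{d,g}(\cQ)\le N_{d,g}^{2/3+o(1)}$ for all generic real $\cQ$ when $d=o(g)$ and $g=o(d^2)$.

\section{Tropical curves and real curves}\label{sec:trop}

\subsection{Tropical curves through generic points}
We refer to \cite{Mik} for plane tropical curves. Let $\cP=\{p_1,\ldots,p_n\}\subset\RR^2$ be in tropical general position in the sense of \cite[Definition 4.7]{Mik}, with distinct abscissas and distinct ordinates. We call such a configuration \emph{generic}. We denote by $\cS(d,g,\cP)$ the finite set of irreducible parameterized tropical curves $h:C\to\RR^2$ of degree $d$ and genus $g$ through $\cP$.

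The \emph{slope} of an oriented edge of $C$ is its primitive integer direction multiplied by its weight. At each vertex, the outgoing slopes add up to zero.

\begin{prop}[{\cite[Section 4]{Mik}}]\label{generic}
Let $h:C\to\RR^2$ be an element of $\cS(d,g,\cP)$.
\begin{enumerate}
\item The curve $C$ is trivalent and $h$ is an immersion. There are $3d$ ends, $d$ with each of the outgoing slopes $(-1,0)$, $(0,-1)$ and $(1,1)$.
\item Each $p_i$ has a single preimage $x_i$, which is not a vertex.
\item Each component of $C\setminus\{x_1,\ldots,x_n\}$ is a tree containing exactly one end.
\end{enumerate}
\end{prop}

It follows that $h$ is determined by the marked graph $(C,x_1,\ldots,x_n)$ and the slopes of its edges. Indeed, going through each tree from the marked points toward the end, one finds the image of each vertex as the intersection of two known non-parallel lines.

\subsection{Correspondence}
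\begin{defi}[\cite{IM}]
Let $\cP$ be generic, with $p_i=(p_i',p_i'')$, and choose signs $\sigma=(\sigma_i',\sigma_i'')_{i\le n}$. For $t$ large enough, the configuration
$$\cQ=\{(\sigma_i't^{p_i'},\sigma_i''t^{p_i''})\ |\ 1\le i\le n\}\subset\RR P^2$$
is called \emph{subtropical}. It is called \emph{vertically stretched} if $\cP$ is, that is, if the differences between the ordinates in $\cP$ are large enough compared to the differences between the abscissas.
\end{defi}

Throughout the text, the constants implied by $O(\cdot)$ are absolute. Note that $m\le n\le 3m$ and $1\le\lambda\le d$.

\begin{thm}[{\cite[Theorems 3 and 6]{Mik}, \cite{IKS09}; see also \cite[Section 2]{IM}}]\label{corres}
Let $\cQ$ be a subtropical configuration associated to $(\cP,\sigma)$.
\begin{enumerate}
\item The number of real curves through $\cQ$, counted with Welschinger signs, depends only on $d$ and $g$. It is the tropical Welschinger invariant $W_{d,g}$.
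\item One has $R_{d,g}(\cQ)=\sum_{h\in\cS(d,g,\cP)}\mu_\sigma(h)$, where the real multiplicities satisfy $0\le\mu_\sigma(h)\le e^{O(n)}$.
\end{enumerate}
\end{thm}

The bound in (2) is read off from the definition of the real multiplicity in \cite[Section 7]{Mik}. This is a recursion over the $3d+2g-2$ vertices of $C$, and each step contributes a bounded factor. The underlying reason is that the algebraic curves close to $h$ are found by extracting $O(n)$ roots (see also \cite{Shu}), and a real number has at most two real roots of any given order. We will only use the following consequence of Theorem \ref{corres}:
\begin{equation}\label{sandwich}
W_{d,g}\le R_{d,g}(\cQ)\le e^{O(m)}\,|\cS(d,g,\cP)|.
\end{equation}

\section{The number of real curves}\label{sec:results}

The next two statements are proved in Sections \ref{sec:covers} and \ref{sec:floor} respectively.

\begin{thm}\label{upper}
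For any $d\ge3$, any $g$, and any generic configuration $\cP$,
$$|\cS(d,g,\cP)|\le d^{\,3d+2g}(\log d)^{O(m)}.$$
\end{thm}

\begin{thm}\label{growth}
If $\lambda$ is larger than an absolute constant, then
\begin{align*}
\log N_{d,g}&=(3d+3g)\log\lambda+O(m\log\log\lambda),\\
\log W_{d,g}&=(3d+2g)\log\lambda+O(m\log\log\lambda).
\end{align*}
The second estimate also holds for $\log R_{d,g}(\cQ)$ when $\cQ$ is a vertically stretched subtropical configuration, with any signs.
\end{thm}

Together they give our main result.

\begin{thm}[Two-thirds law]\label{main}
Let $d\to\infty$, and let $\cQ$ be a subtropical configuration of $3d-1+g$ points. Suppose that one of the following holds:
\begin{enumerate}
\item $g\le d^{1+o(1)}$;
\item $g=o(d^2)$ and $\cQ$ is vertically stretched.
\end{enumerate}
Then, uniformly in $\cQ$,
$$\frac{\log R_{d,g}(\cQ)}{\log N_{d,g}}=\frac{3d+2g}{3d+3g}+o(1).$$
\end{thm}
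\begin{proof}
In both cases $\lambda\to\infty$, so case (2) follows from Theorem \ref{growth}. By (\ref{sandwich}) and Theorems \ref{upper} and \ref{growth}, any subtropical configuration satisfies
$$(3d+2g)\log\lambda-O(m\log\log\lambda)\le\log R_{d,g}(\cQ)\le(3d+2g)\log d+O(m\log\log d).$$
In case (1) we have $\log\lambda\sim\log d$, and it remains to divide by $\log N_{d,g}$.
\end{proof}

\begin{exa}
For $g=d$, every subtropical configuration lies on $N_{d,g}^{5/6+o(1)}$ real curves. For $g=\lfloor d\log d\rfloor$, this number is $N_{d,g}^{2/3+o(1)}$. For $g=\lfloor d^{a}\rfloor$ with $1<a<4/3$, the inequality above still gives $R_{d,g}(\cQ)\le N_{d,g}^{2/(6-3a)+o(1)}$, with an exponent smaller than $1$.
\end{exa}

Theorem \ref{growth} also tells exactly when logarithmic equivalence stops.

\begin{cor}\label{cor}
Let $d\to\infty$ with $g=o(d^2)$. Then $\log W_{d,g}\sim\log N_{d,g}$ if and only if $g=o(d)$. Any lower bound for $R_{d,g}(\cQ)$ valid for all generic configurations $\cQ\subset\RR P^2$ is at most $N_{d,g}^{\frac{3d+2g}{3d+3g}+o(1)}$. \qed
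\end{cor}

\section{Projection to a line}\label{sec:covers}

\subsection{Motivation}
A tropical curve through $\cP$ is given by a marked graph together with slopes, and bounding the two separately is too wasteful. They constrain each other: since every vertical line meets the curve with total multiplicity $d$, edges which pass many points of $\cP$ must have a small horizontal slope on average. To use this, we slide the vertices of the projected curve until each of them lies over a point of $\cP$. Only about $3d+2g$ edges survive, and each of them can be chosen in about $d$ ways.

\subsection{Horizontal types}
We number the points of $\cP$ by increasing abscissa. Given $h:C\to\RR^2$ in $\cS(d,g,\cP)$, let $\Gamma$ be the graph obtained from $C$ by declaring $x_1,\ldots,x_n$ to be bivalent vertices. Write the slope of an oriented edge $e$ as $(\alpha_e,\beta_e)$. Both $\alpha$ and $\beta$ are integer flows on $\Gamma$, that is, they are balanced at every vertex.

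\begin{defi}
The \emph{horizontal type} of $h$ is the isomorphism class of $(\Gamma,x_1,\ldots,x_n,\alpha)$. We denote by $\cH$ the set of horizontal types of the elements of $\cS(d,g,\cP)$.
\end{defi}

We orient every edge with $\alpha_e\neq0$ so that $\alpha_e>0$. A unit of flow enters $\Gamma$ through each of the $d$ \emph{left} ends and leaves through each of the $d$ \emph{right} ends. The $d$ vertical ends carry no flow. The abscissa increases strictly along oriented edges, so there is no oriented cycle. Hence $\alpha$ is the sum of $d$ unit flows along oriented simple paths, each going from a left end to a right end. We call these paths the \emph{sheets}. In particular $|\alpha_e|\le d$ for every edge, and by symmetry $|\beta_e|\le d$.

We denote by $(\alpha_i,\beta_i)$ the slope at $x_i$, which is defined up to sign, and we put $\langle z\rangle=\max(1,|z|)$.

\begin{prop}\label{covers}
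One has
$$\sum_{\cH}\ \prod_{i=1}^n\langle\alpha_i\rangle\le e^{O(n)}(d\log d)^{n-1+g}.$$
\end{prop}

The proof relies on the following decomposition.

\begin{lemma}\label{clusters}
For each horizontal type there are disjoint connected subgraphs $K_1,\ldots,K_n$ of $\Gamma$, made of vertices and bounded edges and containing all vertices of $\Gamma$, such that
\begin{enumerate}
\item $K_i$ contains $x_i$, it has at most one cycle, and this cycle passes through $x_i$;
\item any bounded edge $e$ which lies in no $K_i$ has $\alpha_e\ne0$, and is oriented from some $K_i$ to some $K_j$ with $i<j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the polyhedron $\Pi$ of all real functions $f$ on the vertices of $\Gamma$ such that
\begin{itemize}
\item $f(x_i)=i$ for all $i$;
\item $f(u)=f(v)$ if $u$ and $v$ are joined by an edge with $\alpha_e=0$;
\item $f(u)\le f(v)$ if an edge with $\alpha_e>0$ goes from $u$ to $v$.
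\end{itemize}
It contains the abscissa of $h$ composed with a suitable increasing function, so it is not empty. It contains no line: the direction of such a line would take equal values at the two extremities of every bounded edge and vanish at $x_1$, and $\Gamma$ is connected. Hence $\Pi$ has a vertex $f$.

Take the connected components of the graph formed by all vertices of $\Gamma$ and by the bounded edges whose extremities have the same value of $f$. If one of them contained no $x_i$, we could add to $f$ a small constant of either sign on this component and stay in $\Pi$. This is impossible since $f$ is a vertex. The values $f(x_i)$ are distinct, so each component contains exactly one $x_i$, and we call it $K_i$. Since $f=i$ on $K_i$, property (2) holds. By Proposition \ref{generic}, $K_i\setminus\{x_i\}$ has no cycle. As $x_i$ is bivalent, property (1) follows.
\end{proof}

We call the $K_i$ \emph{clusters}, and the edges in (2) \emph{links}. If $c$ clusters contain a cycle, then contracting all clusters gives a connected graph with $n$ vertices and first Betti number $g-c$. So the number of links is
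\begin{equation}\label{links}
s=n-1+g-c.
\end{equation}

\begin{proof}[Proof of Proposition \ref{covers}]
All choices made below are fixed once for each horizontal type.

\emph{Principal links.} For each cluster with at least one incoming link, choose an incoming link for which $\alpha_e$ is maximal, and call it \emph{principal}. The number $|\alpha_i|$ counts the sheets through $x_i$. Each of these sheets enters $K_i$ through a left end or an incoming link. Let $k_i$ be the number of such ends and links at $K_i$. Then $\langle\alpha_i\rangle\le2^{k_i}\alpha_e$ if $e$ is the principal link of $K_i$, and $\langle\alpha_i\rangle\le 2^{k_i}$ if $K_i$ has no incoming link. Therefore
$$\prod_{i=1}^n\langle\alpha_i\rangle\le2^{s+d}\prod_{e\text{ principal}}\alpha_e .$$
Define a \emph{decoration} to be a function $w$ from the links to $\ZZ_{>0}$ such that $w_e\le\alpha_e$ if $e$ is principal, and $w_e=\alpha_e$ otherwise. The last product is the number of decorations. So it is enough to bound the number of decorated horizontal types.

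\emph{Shapes of clusters.} Cut each link into two halves, and consider $K_i$ together with the ends and half-links attached to it. If $K_i$ has a cycle, detach from $x_i$ one edge of this cycle. We obtain a tree rooted at $x_i$, and we choose a planar embedding of it. We label each of its free extremities by its nature: left, right or vertical end, outgoing half-link, principal or non-principal incoming half-link, or detached edge. The sequence of these $n$ labeled plane trees is called the \emph{shape}. It has $O(n)$ edges in total, so it is described by a word of length $O(n)$ in a fixed alphabet. Thus there are $e^{O(n)}$ shapes.

\emph{Lengths of links.} Number the half-links from $1$ to $2s$: first those of $K_1$, then those of $K_2$, and so on. Within a cluster, the incoming half-links come before the outgoing ones, and each group is ordered by the planar embedding. This numbering depends only on the shape. To a link $e$ we associate the interval between the numbers of its two halves, and we denote its length by $\ell_e\ge1$. By Lemma \ref{clusters}, the outgoing half has the smaller number.

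The links met successively by a sheet have disjoint intervals, since the sheet leaves a cluster through a half-link with a larger number than the one through which it entered. Summing over the $d$ sheets gives
\begin{equation}\label{energy}
\sum_e w_e\ell_e\le\sum_e\alpha_e\ell_e\le2sd .
\end{equation}

\emph{Encoding.} We claim that a decorated horizontal type is determined by
\begin{enumerate}
\item[(a)] its shape;
\item[(b)] the pairs $(w_e,\ell_e)$, listed in the order of the outgoing half-links;
\item[(c)] the values of $\alpha$ on the $c$ detached edges, each directed toward the extremity which was detached.
\end{enumerate}
Indeed, the shape and the lengths tell how to glue the half-links, so they determine $\Gamma$ and its principal links. The flow is known on the ends and on the non-principal links. We recover it on the principal link of $K_i$ by decreasing induction on $i$. The links leaving $K_i$ are either non-principal or principal for a later cluster, so their flows are known, and the balancing condition summed over $K_i$ gives the only missing value. Finally, a flow on a tree is determined by its values at the free extremities, so (c) gives $\alpha$ inside the clusters. This proves the claim.

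There are at most $(2d+1)^c$ possibilities for (c). By (\ref{energy}), and since $w_e\le d$, the number of possibilities for (b) is at most
$$e^{2s}\Big(\sum_{w=1}^d\sum_{\ell\ge1}e^{-w\ell/d}\Big)^s\le e^{2s}\Big(\sum_{w=1}^d\frac dw\Big)^s\le\big(e^2d(1+\log d)\big)^s .$$
By (\ref{links}) we have $s+c=n-1+g\le2n$, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{upper}}
Exchanging the two coordinates preserves the degree and the genus. So, at the cost of a factor $2$, it is enough to bound the number of curves satisfying
$$\prod_{i=1}^n\langle\beta_i\rangle\le\prod_{i=1}^n\langle\alpha_i\rangle .$$
Fix a horizontal type and a direction at each $x_i$, and denote the right-hand side by $A$. By Proposition \ref{generic}(3), the flow $\beta$ is determined by $(\beta_1,\ldots,\beta_n)$. The curve is then determined as well. The number of vectors in $\{-d,\ldots,d\}^n$ with $\prod\langle\beta_i\rangle\le A$ is at most
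$$A\Big(\sum_{z=-d}^{d}\frac1{\langle z\rangle}\Big)^n\le A\,(3+2\log d)^n .$$
We now sum over $\cH$ using Proposition \ref{covers}. Since $n-1+g=3d+2g-2$, the theorem follows. \qed

\section{Floor decompositions}\label{sec:floor}

\subsection{Motivation}
In a floor diagram, an edge of weight $w$ joining two floors at distance $\ell$ satisfies $w\ell=O(\lambda)$ on average. Once the position of its mark is known, such an edge can be placed in $\ell$ ways. Its complex multiplicity is $w^2$, while its real multiplicity is bounded. The exponents $3$ and $2$ come from
$$\sum_{w\ell\le\lambda}w^2\ell\asymp\lambda^3\qquad\text{and}\qquad\sum_{w\ell\le\lambda}\ell\asymp\lambda^2 .$$
The first sum is dominated by short heavy edges and the second one by long light edges. The exponent $3$ is also the one suggested by the formula of Bryan and Leung for K3 surfaces (\cite{BL}). The rest of this section turns these remarks into a proof.

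\subsection{Floor diagrams}
\begin{defi}[\cite{BM}]
A \emph{marked floor diagram} of degree $d$ and genus $g$ consists of
\begin{itemize}
\item a connected graph whose vertices $1,\ldots,d$ are called \emph{floors}, with $d-1+g$ bounded edges, each oriented from a floor to a higher one, and $d$ incoming ends;
\item positive integer weights on the edges, equal to $1$ on the ends, such that at each floor the incoming weight exceeds the outgoing weight by $1$;
\item a total order on the $n$ floors, ends and bounded edges which extends the order of the floors, and in which every edge comes after its source and before its target.
\end{itemize}
Marked floor diagrams are considered up to isomorphism, and their number is denoted by $F_{d,g}$.
\end{defi}

\begin{thm}[{\cite[Sections 3 and 5]{BM}, see also \cite[Section 2]{IM}}]\label{fd}
If $\cP$ is generic and vertically stretched, then $|\cS(d,g,\cP)|=F_{d,g}$. The number $N_{d,g}$ is the sum of $\prod_ew(e)^2$ over all marked floor diagrams, and $W_{d,g}$ is the number of marked floor diagrams whose weights are all odd.
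\end{thm}

For $0\le i\le d-1$, the space just below the floor $i+1$ is called the \emph{gap} $i$. The edges crossing it, ends included, have total weight $d-i$. To give the total order amounts to placing a \emph{mark} for each edge in one of the gaps it crosses, and to ordering the marks inside each gap.

From now on $\lambda$, and hence $d$, is larger than a suitable absolute constant.

\subsection{Upper bounds}
\begin{lemma}\label{up}
One has $F_{d,g}\le e^{O(m)}\lambda^{3d+2g}$ and $N_{d,g}\le e^{O(m)}\lambda^{3d+3g}(\log\lambda)^d$.
\end{lemma}
\begin{proof}
We describe a marked floor diagram as follows. First we tell which of the $n$ positions are floors, ends and bounded edges; there are at most $3^n$ choices. For each end we give the integer $u\ge1$ such that its target is the $u$th floor after its mark. For each bounded edge we give this integer $u$, the integer $u'\ge1$ such that its source is the $u'$th floor before its mark, and its weight $w$. Such an edge crosses $\ell=u+u'-1$ gaps. Summing the weights over all gaps, we get
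$$\sum_{\text{ends}}u+\sum_{\text{bounded edges}}w\ell\le\frac{d(d+1)}2\le\lambda m .$$
Hence every diagram satisfies
\begin{equation}\label{rankin}
1\le e^m\prod_{\text{ends}}e^{-u/\lambda}\prod_{\text{bounded edges}}e^{-w\ell/\lambda}.
\end{equation}
We have
$$\sum_{u\ge1}e^{-u/\lambda}\le\lambda\qquad\text{and}\qquad\sum_{u,u'\ge1}e^{-w\ell/\lambda}=\frac1{4\sinh^2(w/2\lambda)}\le\frac{\lambda^2}{w^2}.$$
Summing the right-hand side of (\ref{rankin}) freely over all the data, we obtain $F_{d,g}\le3^ne^m\lambda^d(2\lambda^2)^{d-1+g}$. This is the first bound.

For the second one, we also specify a spanning tree of the diagram, in at most $2^n$ ways. The weights of its $d-1$ edges are determined by the remaining data, so we do not sum over them. Multiply (\ref{rankin}) by $\prod w^2$. Each end contributes at most $\lambda$ as before. The function $x/\sinh x$ is decreasing, so each of the $g$ bounded edges outside the tree contributes at most
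$$\sum_{w\ge1}\frac{w^2}{4\sinh^2(w/2\lambda)}\le\lambda^3\int_0^\infty\frac{x^2\,dx}{4\sinh^2(x/2)}=O(\lambda^3).$$
For an edge of the tree, whatever its weight $w\ge1$, we have
$$w^2e^{-w\ell/\lambda}\le w^2e^{-w\ell/2\lambda}\,e^{-\ell/2\lambda}=O\big(\lambda^2\ell^{-2}e^{-\ell/2\lambda}\big).$$
There are $\ell$ pairs $(u,u')$ for each $\ell$, so this edge contributes $O(\lambda^2\log\lambda)$. The product of these contributions gives the second bound.
\end{proof}

\subsection{Lower bounds}
\begin{lemma}\label{lowN}
One has $N_{d,g}\ge e^{-O(m)}\lambda^{3d+3g}$.
\end{lemma}
\begin{proof}
Put $k=\lfloor d/2\rfloor$. Attach two ends to each of the floors $1,\ldots,k$, and one end to the floor $k+1$ if $d$ is odd. We only use bounded edges joining consecutive floors. For $1\le i\le d-1$, the bounded edges in the gap $i$ must then have total weight $M_i=\min(i,d-i)$.

We fix the number $r_i\geq 1$ of these edges, with $\sum(r_i-1)=g$, as follows. We put $r_i=1$ if $M_i<d/4$, and we spread the $g$ additional edges as evenly as possible among the other gaps. There are at least $d/3$ of those, so
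$$r_i\le2+\frac{3g}d\le\frac{3d}\lambda .$$
In particular $r_i\le M_i$ for all $i$.

Read in the order of their marks, the weights in the gap $i$ form an arbitrary composition of $M_i$ into $r_i$ positive parts. We have $w^2\ge\binom{w+1}2$ and $\sum_{w\ge1}\binom{w+1}2z^w=z/(1-z)^3$. So the sum of $\prod w^2$ over these compositions is at least
$$\binom{M_i+2r_i-1}{3r_i-1}\ge\Big(\frac{M_i}{3r_i}\Big)^{3r_i-1}\ge\Big(\frac{M_i}d\cdot\frac\lambda9\Big)^{3r_i-1}.$$
Now $\sum(3r_i-1)=2d-2+3g$. Moreover $\prod(M_i/d)^2\ge e^{-O(d)}$ by Stirling's formula, and $\prod(M_i/d)^{3(r_i-1)}\ge4^{-3g}$. Hence the bounded edges contribute at least $e^{-O(m)}\lambda^{2d+3g}$.

Independently of these choices, the gaps containing the marks of the two ends at the floor $j\le k$ can be chosen in at least $j^2/2$ ways. This gives a further factor $2^{-k}(k!)^2\ge e^{-O(d)}d^d\ge e^{-O(d)}\lambda^d$.
\end{proof}

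\begin{lemma}\label{lowW}
One has $W_{d,g}\ge\lambda^{3d+2g}(\log\lambda)^{-O(m)}$.
\end{lemma}
\begin{proof}
We construct diagrams all of whose weights are $1$, as unions of $d$ \emph{strands}. The $j$th strand is an oriented path which starts with an end, visits the floors of a set $S_j\subset\{1,\ldots,j-1\}$, and stops at the floor $j$. Any such union satisfies the condition on weights at each floor. It is connected if $S_j\ne\emptyset$ for all $j\ge2$, and it then has genus $g$ if $\sum|S_j|=d-1+g$.

Put $q=\lceil\lambda/\log\lambda\rceil$. As $\lambda$ is large, we have $q\le\lambda/12\le d/12$. Divide the floors into the blocks $B_b=\{(b-1)q+1,\ldots,bq\}$, the last of which may be incomplete. We take $S_1=\emptyset$, and $S_j=\{j-1\}$ for $2\le j\le3q$. The strands with $j>3q$ are called \emph{long}. For them we fix integers $r_j\ge1$ with $\sum(r_j-1)=g$, such that $r_j=1$ for $j\le d/2$, and $r_j\le2+2g/d=2d/\lambda$ for $j>d/2$.

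\emph{Choice of the floors.} For a long strand with $j\in B_b$, we let $S_j$ consist of one floor in each of the blocks $B_{b-2},B_{b-4},\ldots,B_{b-2r_j}$. We have $b-2r_j\ge2$. This is clear if $r_j=1$, and otherwise
$$b\ge\frac d{2q}\ge\frac{6d}\lambda\ge2r_j+2 .$$
We choose these $d+g-3q$ floors one after the other, never using a floor more than $\kappa=\lceil2d/q\rceil$ times. A block is used at most $d$ times in all, so at most $q/2$ of its floors are forbidden at any moment. Hence there are at least $(q/2)^{d+g-3q}$ choices.

\emph{Choice of the marks.} Each of the $2d+g-6q$ edges of the long strands, ends included, crosses at least $q$ gaps. So the gaps containing their marks can be chosen in at least $q^{2d+g-6q}$ ways. We place the other marks arbitrarily. Let $E=2d-1+g\ge m$ be the total number of marks, and let $a_i$ be the number of marks in the gap $i$. The number of ways to order them inside the gaps is
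$$\prod_ia_i!\ge\frac{E!}{d^E}\ge\Big(\frac m{ed}\Big)^E .$$

\emph{Repetitions.} All these choices can be recovered from the marked floor diagram and its decomposition into strands. Such a decomposition is given by an injection from the outgoing edges to the incoming edges at each floor. A floor has at most $\kappa+2\le5d/q$ incoming edges, so each marked floor diagram is obtained at most $(5d/q)^E$ times.

Since $mq/d^2=q/\lambda\ge1/\log\lambda$, Theorem \ref{fd} gives
$$W_{d,g}\ge(q/2)^{3d+2g-9q}\,(5e\log\lambda)^{-E}.$$
To conclude, note that $\log q=\log\lambda-O(\log\log\lambda)$ and $q\log q=O(\lambda)=O(m)$.
\end{proof}

\subsection{Proof of Theorem \ref{growth}}
The estimate of $N_{d,g}$ follows from Lemmas \ref{up} and \ref{lowN}. If $\cQ$ is vertically stretched, then (\ref{sandwich}) and Theorem \ref{fd} give
$$W_{d,g}\le R_{d,g}(\cQ)\le e^{O(m)}F_{d,g}.$$
The two other estimates now follow from Lemmas \ref{up} and \ref{lowW}. \qed

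\begin{thebibliography}{IKS09}
\small

\bibitem[BBM]{BBM} B. Bertrand, E. Brugall\'e and G. Mikhalkin, \emph{Genus 0 characteristic numbers of the tropical projective plane}, Compos. Math. 150 (2014), 46--104.

\bibitem[BL]{BL} J. Bryan and N. C. Leung, \emph{The enumerative geometry of K3 surfaces and modular forms}, J. Amer. Math. Soc. 13 (2000), 371--410.

\bibitem[BM]{BM} E. Brugall\'e and G. Mikhalkin, \emph{Floor decompositions of tropical curves: the planar case}, Proceedings of the G\"okova Geometry-Topology Conference 2008, 64--90.

\bibitem[BP]{BP} E. Brugall\'e and N. Puignau, \emph{Enumeration of real conics and maximal configurations}, J. Eur. Math. Soc. 15 (2013), 2139--2164.

\bibitem[CH]{CH} L. Caporaso and J. Harris, \emph{Counting plane curves of any genus}, Invent. Math. 131 (1998), 345--392.

\bibitem[DI]{DI} P. Di Francesco and C. Itzykson, \emph{Quantum intersection rings}, in The moduli space of curves, Progr. Math. 129, Birkh\"auser, 1995, 81--148.

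\bibitem[Ful]{Ful} W. Fulton, \emph{Introduction to intersection theory in algebraic geometry}, CBMS Regional Conference Series in Mathematics 54, Amer. Math. Soc., 1984.

\bibitem[GTX]{GTX} S. Guo, G. Tian and T. Xu, \emph{All-genus large-degree asymptotics for Gromov--Witten invariants of the projective plane}, arXiv:2608.18883.

\bibitem[IKS03]{IKS03} I. Itenberg, V. Kharlamov and E. Shustin, \emph{Welschinger invariant and enumeration of real rational curves}, Int. Math. Res. Not. (2003), no. 49, 2639--2653.

\bibitem[IKS04]{IKS04} I. Itenberg, V. Kharlamov and E. Shustin, \emph{Logarithmic equivalence of Welschinger and Gromov--Witten invariants}, Russian Math. Surveys 59 (2004), 1093--1116.

\bibitem[IKS09]{IKS09} I. Itenberg, V. Kharlamov and E. Shustin, \emph{A Caporaso--Harris type formula for Welschinger invariants of real toric Del Pezzo surfaces}, Comment. Math. Helv. 84 (2009), 87--126.

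\bibitem[IM]{IM} I. Itenberg and G. Mikhalkin, \emph{On Block--G\"ottsche multiplicities for planar tropical curves}, Int. Math. Res. Not. (2013), no. 23, 5289--5320.

\bibitem[Mik]{Mik} G. Mikhalkin, \emph{Enumerative tropical algebraic geometry in $\RR^2$}, J. Amer. Math. Soc. 18 (2005), 313--377.

\bibitem[RTV]{RTV} F. Ronga, A. Tognoli and T. Vust, \emph{The number of conics tangent to five given conics: the real case}, Rev. Mat. Univ. Complut. Madrid 10 (1997), 391--421.

\bibitem[Shu]{Shu} E. Shustin, \emph{A tropical approach to enumerative geometry}, St. Petersburg Math. J. 17 (2006), 343--375.

\bibitem[Wel]{Wel} J.-Y. Welschinger, \emph{Invariants of real symplectic 4-manifolds and lower bounds in real enumerative geometry}, Invent. Math. 162 (2005), 195--234.

\end{thebibliography}

\end{document}
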